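\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\D}{\mathbb{D}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\m}{\mathsf{m}}
\newcommand{\PP}{\mathsf{P}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\pa}{\partial}
\newcommand{\ov}{\overline}
\newcommand{\vep}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PSU}{PSU}
\DeclareMathOperator{\LF}{LF}
\DeclareMathOperator{\QD}{QD}
\DeclareMathOperator{\QS}{QS}
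\DeclareMathOperator{\sys}{sys}

\begin{document}
\title[Renormalized volume of the SLE loop]{The renormalized volume of the SLE loop and the volume of the quasi-Fuchsian moduli space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{30F60, 32G15, 60J67}
\keywords{Liouville action, renormalized volume, quasi-Fuchsian, SLE}

\begin{abstract}
The Weil-Petersson potential of a quasi-Fuchsian group, taken per unit of boundary area, makes sense for M\"obius invariant measures on Jordan curves. We evaluate it in closed form for the SLE$_\kappa$ loop, for every $\kappa<4$. From this we deduce an explicit lower bound, in large genus and for every central charge $c>25$, on the integral of the exponentiated Liouville action over the quasi-Fuchsian moduli space. The function of $c$ that appears is the one governing the growth of the quantum Weil-Petersson volumes.
\end{abstract}
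\maketitle

\section{Introduction}
In \cite{TT1}, Takhtajan and Teo constructed the classical Liouville action $S_{cl}$ of a quasi-Fuchsian group $\Gamma$ of genus $g$. They showed that $-S_{cl}$ is a Weil-Petersson potential, and that it computes the renormalized volume $V_R$ of $\Gamma\backslash\HH^3$ (see also \cite{KS}). Teo \cite{Teo} then expressed it through the Grunsky operator $K_1$ of the limit set. If $S_2$ is the integral over a fundamental domain of the diagonal of the kernel of $-\log(I-K_1K_1^*)$, then
\begin{equation}\label{teo}
8\pi(2g-2)-S_{cl}=12\pi S_2=4V_R\geq 0,
\end{equation}
where $V_R$ is normalized to vanish on Fuchsian groups.

The universal Liouville action of \cite{TT2} is a multiple of the Loewner energy of a Jordan curve \cite{W1}, and it is also a renormalized volume \cite{BBVW,Ma}. The quantum counterpart of the Loewner energy is the SLE$_\kappa$ loop measure \cite{Zh}, and Wang \cite{W2} has proposed to study holography for SLE. An SLE loop has infinite Loewner energy. So does the limit set of a non-Fuchsian quasi-Fuchsian group, and \cite{Teo} gets a finite number by dividing by $\Gamma$. An SLE loop has no symmetry group, but its law is M\"obius invariant. This is enough to define a renormalized volume $\V$ per unit of hyperbolic area, which equals $V_R/2\pi(2g-2)$ for a quasi-Fuchsian group. Our main result (Theorem \ref{main}) is that for $0<\kappa<4$ and $t=\kappa/4$,
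\begin{equation}\label{V}
\V_\kappa=\frac{t^2}{2(1-t^2)}\left(\pi\cot\pi t+\frac1{2t}+\frac{2t}{1-t^2}\right).
\end{equation}
For instance $\V_2=7/18$, and $\V_\kappa\to\pi^2/12+1/16$ as $\kappa\to4$.

We apply this formula to quasi-Fuchsian groups. Let $B_X$ be the Bers slice of a surface $X$, with the Lebesgue measure $d\phi$ of the Petersson norm, and let $I_g(c)$ be the Weil-Petersson average over moduli space of
$$\int_{B_X}e^{-(c-26)S_2/2}\,d\phi .$$
By \cite{Ka}, $I_g(26)$ is the normalized Goldman volume of the quasi-Fuchsian space modulo the mapping class group. We prove (Theorem \ref{qf}) that for $c=1+6(b+b^{-1})^2$ with $0<b<1$,
\begin{equation}\label{I}
\liminf_{g\to\infty}I_g(c)^{1/(2g-2)}\geq\frac{\pi^2\,b\sin\pi b^2}{1-b^4}.
\end{equation}
The left side involves only the classical action. The right side is, up to a numerical factor, the inverse of the growth constant that Collier, Eberhardt, M\"uhlmann and Rodriguez \cite{CEMR} derived for the quantum volumes of moduli space. We expect equality in \eqref{I}, but we prove only the inequality.

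The proof of \eqref{V} starts from a formula for $\V$ as a planar integral of the logarithm of the hyperbolic metric. One side of the loop contributes a known quantity, the electrical thickness of \cite{ACSW}. The other side contributes an integral of a Virasoro vacuum block. We evaluate it by means of a vanishing statement, Proposition \ref{dual}, which we extract from the area law of Ang, Remy and Sun \cite{ARS}. For background we refer to \cite{Teo,MT} on quasi-Fuchsian groups and to \cite{RV1,AHS2} on random fields.

\section{Definition of the function $\V$ on invariant loop measures}

\subsection{Invariant loop measures}
Let $G=\PSL(2,\C)$. We normalize the Haar measures of $G$ and $\PSU(1,1)$ so that they project to hyperbolic volume and area. Let $\Sigma$ be the compact space of univalent functions
$$F(w)=w^{-1}+\beta_1w+\beta_2w^2+\cdots$$
on the unit disc $\D$. Every univalent map $\D\to\hat\C$ is uniquely an element of $G$ composed with an element of $\Sigma$.

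An oriented Jordan curve $\eta$ has a left side $\Omega_1$ and a right side $\Omega_2$. We write the hyperbolic metric of $\Omega_1\cup\Omega_2$ as $2\lambda_\eta|dz|$. The subscript $0$ refers to the unit circle, so that $\lambda_0=\bigl|1-|z|^2\bigr|^{-1}$.

Let $\m$ be a $\sigma$-finite measure on oriented Jordan curves of zero area, invariant under $G$ and under reversal of orientation. Choosing a conformal map $\D\to\Omega_1$ according to Haar measure, we get a $G$-invariant measure on $G\times\Sigma$. It is the product of Haar measure and a measure on $\Sigma$. If the latter is finite and nonzero, we write it as $\mathcal A\,\PP$ with $\PP$ a probability measure, and call $\m$ an \emph{invariant loop measure of area $\mathcal A$}. The measure $\PP$ is invariant under the action of $\PSU(1,1)$ on $\Sigma$ by precomposition and renormalization.

A cocompact quasi-Fuchsian group $\Gamma$ gives an example. We move its limit set by the Haar measure of $G/\Gamma$ and give each orientation weight $1/2$. Then $\mathcal A=2\pi(2g-2)$, and $\PP$ is the law of the normalized Riemann map based at a uniform unit tangent vector of the conformal boundary.

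\subsection{The function $\V$}
For $o=(v,y)$ in the upper half-space $\HH^3$, put
$$\tau_\eta(o)=\sup_{z\notin\eta}\,\log\frac{y}{(y^2+|z-v|^2)\lambda_\eta(z)}.$$
This is a $G$-invariant function of $(o,\eta)$, and $\tau_0$ is the distance to the unit hemisphere. For a quasi-Fuchsian group and large $r$, the set $\{\tau_\eta\le r\}$ is bounded by the Epstein surfaces of the hyperbolic metric. Its volume modulo $\Gamma$ is
$$V_R+2\pi(2g-2)\int_{-r}^r\cosh^2u\,du+o(1),$$
see \cite{TT1,KS}. Fix a smooth function $\chi$ that decreases from $1$ to $0$ on a compact interval.

\begin{definition}
The renormalized volume of an invariant loop measure is
$$\V(\m)=\lim_{r\to\infty}\left(\frac1{\mathcal A}\int\chi(\tau_\eta(o)-r)\,\m(d\eta)-\int_\R\chi(|u|-r)\cosh^2u\,du\right).$$
\end{definition}

It does not depend on $o$ or on the normalization of $\m$. For a quasi-Fuchsian group, $\V=V_R/\mathcal A$.

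\subsection{An expression of $\V$ through the hyperbolic metric}
Suppose that $F\in\Sigma$ maps $\D$ onto the side $\Omega_1$ of a curve $\eta$ of zero area, and let $d(v)$ be the distance from $v$ to $\eta$. Uniformly in $F$, Koebe's theorem and the expansion of $F$ give
\begin{equation}\label{koebe}
\lambda_\eta(v)\asymp\frac1{d(v)(1+|v|)},\qquad
\log\frac{\lambda_\eta}{\lambda_0}=3\re\frac{\beta_1}{v^2}+O(|v|^{-3})\quad(v\to\infty).
\end{equation}
Hence
$$\Theta(F)=\frac1\pi\lim_{R\to\infty}\int_{|v|<R}\log\frac{\lambda_\eta(v)}{\lambda_0(v)}\,d^2v$$
exists in $(-\infty,\infty]$ and is bounded below by a universal constant.

\begin{proposition}\label{theta}
If $\int\Theta\,d\PP<\infty$, then $\V(\m)$ exists and equals $\frac12\int\Theta\,d\PP$.
\end{proposition}

\begin{proof}
The visual measure from $o$ has mass one. In the coordinate of $F$, its density with respect to hyperbolic area at the point $F(0)=\infty$ is $y^2/4\pi$. Insert this measure into the integral against $\m$, and exchange the roles of $o$ and of the boundary point, using that $G$ is unimodular. The two sides contribute equally and the volume element is $d^2v\,dy/y^3$, so
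$$\frac1{\mathcal A}\int\chi(\tau_\eta(o)-r)\,d\m=\frac1{2\pi}\int d\PP\int_{\HH^3}\chi(\tau_\eta-r)\,\frac{d^2v\,dy}{y}.$$
For a Fuchsian group the left side is the term subtracted in the definition of $\V$. It therefore remains to integrate $\chi(\tau_\eta-r)-\chi(\tau_0-r)$ against $d^2v\,dy/y$.

First let $|o|\ge R$, where $|o|$ is the Euclidean norm and $R$ is large. In the coordinate $\zeta=1/z$ we have $o=(u,y')$ with $|u|,y'\le|o|^{-1}$. In this coordinate $\log\lambda_\eta$ has zero gradient at $0$ and bounded second derivatives near $0$. So the supremum defining $\tau_\eta$ is within $O(|o|^{-4})$ of the value at $\zeta=u$, and
$$\tau_\eta(o)-\tau_0(o)=-3\re(\beta_1u^2)+O(|o|^{-3}).$$
The first order term of the integrand has mean zero under rotations about the vertical axis. The remainder is $O(|o|^{-3})$ and is supported where $y\asymp e^{-r}|o|^2$. Thus this region contributes $O(1/R)$, uniformly in $r$ and $F$.

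For $|o|\le R$, \eqref{koebe} gives
$$C_R^{-1}d(v)/y\le e^{\tau_\eta(o)}\le C_R\bigl(1+d(v)/y\bigr),$$
and $ye^{\tau_\eta}\to1/\lambda_\eta(v)$ as $y\to0$. So the integral over $y$ tends to $\log(\lambda_\eta/\lambda_0)$, and it is dominated by $C_R+|\log\lambda_\eta|+|\log\lambda_0|$. This is integrable by hypothesis. Now let $r\to\infty$ and then $R\to\infty$.
\end{proof}

Since $\Theta$ is bounded on the Riemann maps of a fixed quasicircle, a quasi-Fuchsian group satisfies
\begin{equation}\label{S2theta}
S_2=\frac{2g-2}{3}\int\Theta\,d\PP.
\end{equation}

\begin{lemma}\label{lsc}
If $F_n\to F$ in $\Sigma$ and the images are bounded by Jordan curves $\eta_n,\eta$ of zero area, then $\liminf\Theta(F_n)\ge\Theta(F)$.
\end{lemma}

\begin{proof}
By the kernel theorem, every point of $\eta$ is a limit of points of $\eta_n$. Let $v$ lie on none of the curves, and suppose $\lambda_{\eta_n}(v)\to L<\infty$ along a subsequence. The Riemann maps centered at $v$ then have a univalent limit, which omits $\eta$ by Hurwitz's theorem. The Schwarz lemma gives $L\ge\lambda_\eta(v)$. We conclude by \eqref{koebe} and Fatou's lemma.
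\end{proof}

\section{The value of $\V$ on the SLE loop}

Fix $\kappa\in(0,4)$, and let $\m_\kappa$ be the SLE$_\kappa$ loop measure with a uniformly chosen orientation. It is $G$-invariant \cite{Zh}. Put
$$t=b^2=\frac\kappa4,\qquad Q=b+\frac1b,\qquad c=1+6Q^2,\qquad p_0=1+\frac1t,\qquad \Delta(s)=\frac{ts}4(2p_0-s).$$
Thus $\Delta(s)$ is the conformal weight of $e^{bs\varphi}$ in Liouville theory with $\gamma=2b$. Note that $\Delta(2)=\Delta(2/t)=1$.

\subsection{Liouville fields}
Let $h$ be the Dirichlet free field on $\D$, with covariance $\log|(1-z\bar w)/(z-w)|$, and let $dm={:}e^{2bh}{:}\,d^2z$ be its chaos. Let $H$ be an independent centered Gaussian harmonic function with covariance $-2t\log|1-z\bar w|$. Let $dM={:}e^{H}{:}\,d\theta/2\pi$ be its chaos on the circle, with total mass $M$. The Liouville field $\LF_\D$ is the law of $h+H/b+\mathbf c$, where the constant $\mathbf c$ has the measure $e^{-Q\mathbf c}d\mathbf c$. Its boundary length is $\ell=2\pi e^{b\mathbf c}M$. Both $\LF_\D$ and the Liouville field $\LF_{\hat\C}$ of the sphere are invariant under $\varphi\mapsto f^*\varphi=\varphi\circ f+Q\log|f'|$ for automorphisms $f$, see \cite{HRV,AHS1}. We use the following results.

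\smallskip
\noindent(L1) \cite[Theorem 1.2]{AHS1}, \cite[Theorem 1.1]{AHS2}. Embedding the quantum sphere $\QS$ and the quantum disc $\QD$ according to Haar measure gives constant multiples of $\LF_{\hat\C}$ and $\LF_\D$. Cutting $\QS\otimes\m_\kappa$ along the loop gives $C\int\ell\,\QD(\ell)\otimes\QD(\ell)\,d\ell$. Here $\QD(\ell)$ is the disintegration over the boundary length, and its mass is $C'\ell^{-2-1/t}$.

\smallskip
\noindent(L2) \cite{Re}. For $\re p<1/t$, $u(p):=\E M^p=\Gamma(1-tp)\,\Gamma(1-t)^{-p}$.

\smallskip
\noindent(L3) \cite[Theorem 1.2]{ARS}. Let $1<s<p_0$ and $\nu=p_0-s$. Under the weight $M^\nu$, the variable $A_s=M^{-2}\int|z|^{-2ts}(1-|z|^2)^{2t}e^{2H}dm$ has an inverse gamma law:
$$\E[M^\nu A_s^q]=u(\nu)\,C_t^q\,\Gamma(\nu-q)/\Gamma(\nu),\qquad\re q<\nu.$$

\noindent(L4) \cite{RV2,Wo}. If $\omega\ge0$ is continuous with compact support in $\D$, the tail of $\int\omega\,dm$ has exponent $1/t$, and with a constant $C_*=C_*(t)>0$,
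$$\lim_{q\uparrow1/t}(1/t-q)\,\E\Bigl(\int\omega\,dm\Bigr)^q=C_*\int\omega^{1/t}(1-|z|^2)^{2/t-2}d^2z.$$
By monotonicity, jumps of $\omega$ along circles are allowed.

\subsection{Moments of the Riemann map}
For real numbers $s_i$ with $\sum s_i=2p_0$ and distinct points $z_i\in\D$, put $\Delta_i=\Delta(s_i)$ and
$$E(f)=\prod_if'(z_i)^{\Delta_i}\prod_{i<j}\bigl(f(z_i)-f(z_j)\bigr)^{-ts_is_j/2}.$$
This is unchanged when $f$ is postcomposed with a M\"obius transformation. Formula \eqref{KW} below is equivalent to the electrical thickness formula of \cite{ACSW}, and the proof uses the reweighting method of that paper.

\begin{proposition}\label{moments}
The measure $\m_\kappa$ is an invariant loop measure. Its law $\PP_\kappa$ on $\Sigma$ satisfies
\begin{equation}\label{block}
\int|E|^2d\PP_\kappa=\prod_{i<j}|z_i-z_j|^{-ts_is_j}\prod_{i,j}|1-z_i\bar z_j|^{ts_is_j/2}\;
\frac{\E\bigl[e^{\sum s_iH(z_i)}M^{-p_0}\bigr]}{u(-p_0)}.
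\end{equation}
Moreover, if $\vartheta=t(p_0-s)\in(-1,1)$, then with $C$ independent of $s$,
\begin{equation}\label{KW}
\int d\PP_\kappa\int_{\Omega_2}\lambda_\eta^{2-2\Delta(s)}d^2v=C\,\frac{\vartheta}{\sin\pi\vartheta}.
\end{equation}
\end{proposition}

\begin{proof}
Sample $(\varphi,\eta)$ from $\LF_{\hat\C}\otimes\m_\kappa$, sample conformal maps $f_i:\D\to\Omega_i$ from Haar measure, and put $\varphi_i=f_i^*\varphi$. We can divide by $G$ either by normalizing $f_1\in\Sigma$ or by passing to $\QS$. Let $\widetilde\PP$ be the measure induced by $\m_\kappa$ on $\Sigma$, not yet known to be finite. By (L1), under $\LF_{\hat\C}\otimes\widetilde\PP\otimes df_2$ the pair $(\varphi_1,\varphi_2)$ has law
$$C\int\ell\,\LF_\D(\ell)\otimes\LF_\D(\ell)\,d\ell.$$
In the same way, if $f_2$ is not sampled, the law of $\varphi_1$ under $\LF_{\hat\C}\otimes\widetilde\PP$ is $C\ell^{-p_0}\LF_\D$.

Weight the last identity by $\prod\vep^{ts_i^2/2}e^{bs_i\varphi_{1,\vep}(z_i)}$, where $\varphi_{1,\vep}$ denotes averages on small disjoint circles. Since $\sum bs_i=2Q$, both sides become invariant under adding constants, and we pass to fields modulo constants. For fixed $f_1$ the Gaussian integral on the sphere is $|E(f_1)|^2$. On the disc, integrating over $h$ gives a constant multiple of the right side of \eqref{block}. With a single point $z_1=0$ we have $E=1$. This shows that $\widetilde\PP$ is finite and fixes the constant.

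For \eqref{KW}, insert $s$ at $f_2(0)$ and $2p_0-s$ at $f_1(0)$ in the first identity. The sphere gives $|f_2'(0)|^{2\Delta(s)}$, whose integral against $df_2$ is $4\int_{\Omega_2}\lambda_\eta^{2-2\Delta(s)}$. The two discs give $Cu(p_0-s)u(s-p_0)$. Now use (L2).
\end{proof}

\subsection{The function $J$}
For $0<x<1$ define
\begin{equation}\label{W}
W_{s,s'}(x)=x^{-tss'/2}(1-x)^{(1+t)s'-2}\;\frac{\E\bigl[e^{s'H(\sqrt x)}M^{p_0-s-s'}\bigr]}{u(p_0-s-s')}.
\end{equation}
Up to a function of $s+s'$, this is $(1-x)^{2\Delta(s')-2}$ times the two-point function of $\LF_\D(1)$ at $0$ and $\sqrt x$. The automorphism exchanging these points shows that $W_{s,s'}=W_{s',s}$.

Write $S=s+s'$ and $\sigma=tss'/2$. By rotation invariance, the quotient in \eqref{W} is a power series $1+s'^2k(S)x+\cdots$. The symmetry forces $k(S)=(1+t)/S$, so that
\begin{equation}\label{Wexp}
W_{s,s'}(x)=x^{-\sigma}\bigl(1+(2-2p_0\sigma/S)\,x+O(x^2)\bigr).
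\end{equation}
We put
$$J(s,s')=\int_0^1W_{s,s'}(x)\,dx,$$
where the divergent powers at $0$ are integrated by the rule $\int_0^1x^{a-1}dx=1/a$.

To control the end $x=1$, cut the annulus $2^{-n-1}\le1-|z|\le2^{-n}$ into $2^n$ equal boxes $B$, said to be of level $n$. Let $M_B$ be the mass of the radial projection of $B$ on the circle, and let
$$\xi_B=M_B^{-1}\sup_B\,(1-|z|^2)^{1+t}e^{H}.$$

\begin{lemma}\label{boxes}
For $1<p<1/t$ and $k,k'\ge0$ there is $\alpha>0$ such that
\begin{equation}\label{box}
\sum_{B\text{ of level }n}\E\bigl[M_B^p\,\xi_B^k\,M^{-k'}\bigr]\le C2^{-\alpha n},
\end{equation}
locally uniformly in the parameters. The function $J$ is meromorphic where $\re s>1$, $\re s'>1$ and $\re S>p_0$. For $\max(1,1/t-1)<\re s$,
\begin{equation}\label{J2}
J(s,2)=C\,\frac{\Gamma(ts-t)}{(ts-1)\,\Gamma(ts+t)}.
\end{equation}
\end{lemma}

\begin{proof}
Fix $w\in B$. Then $M_B\asymp2^{-n(1+t)}e^{H(w)}\widetilde M$, where $\widetilde M$ is the normalized chaos mass of $H-H(w)$ on the arc. This field has covariance $-2t\log(2^n|z-z'|)+O(1)$ there. By Kahane's inequality, the negative moments of $\widetilde M$ are bounded uniformly in $B$. Since $\sup_B(H-H(w))$ has uniform Gaussian tails, every moment of $\xi_B$ is uniformly bounded. We also have $\E M_B^p\le C2^{-np(1+t-tp)}$ \cite{RV1}, and $p(1+t-tp)>1$. H\"older's inequality gives \eqref{box}.

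For real parameters, the contribution of $B$ to $J$ is at most
$$C\,\E\bigl[(M_B\xi_B)^{s'}M^{p_0-S}\bigr]\le C\,\E\bigl[M_B^p\,\xi_B^{s'}M^{p_0-s-p}\bigr],$$
where we choose $\max(1,p_0-s)<p<\min(s',1/t)$. For complex parameters we use their real parts. So the integral converges locally uniformly at $x=1$.

Finally, if $\max(1,1/t-1)<s<1/t$, then $\pi u(\nu-2)J(s,2)=\E[M^\nu A_s]$. Thus \eqref{J2} follows from (L2), (L3) and analytic continuation.
\end{proof}

The other charge of weight one is $s'=2/t$. It would produce a pole of $\E[M^\nu A_s^q]$ at $q=1/t$, and (L3) shows that there is none.

\begin{proposition}\label{dual}
$J(s,2/t)=0$ identically in $s$.
\end{proposition}

\begin{proof}
We may assume $1<s<\min(3/2,1/t)$, so that $1<\nu<1/t<\nu+1$. Write $\E^*=\E[M^\nu\,\cdot\,]$ and $A[\omega]=\int\omega\,|z|^{-2ts}dm$. With an independent copy $H'$ of $H$ and $r\in[1/e,1/2]$, consider the weights
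$$\omega_*=M^{-2}(1-|z|^2)^{2t}e^{2H},\qquad\omega_r=M^{-2}(1-|z|^2)^{2t}e^{\sqrt2H'}1_{|z|<r}.$$
They are independent of $m$, and $A[\omega_*]=A_s$. The field $h+H'/(\sqrt2\,b)$ has covariance $-\log|z-w|$. Exact scaling therefore gives, for $1<\re q<\nu$,
\begin{equation}\label{scaling}
\E^*A[\omega_r]^q=r^{\zeta(q)}\Psi(q),\qquad\zeta(q)=2tq(\nu-q).
\end{equation}

We claim that for any two $\omega,\omega'$ of these weights, $\E^*(A[\omega]^q-A[\omega']^q)$ is holomorphic in $1<\re q<1/t$, and that its product with $1/t-q$ tends, as $q\uparrow1/t$, to
\begin{equation}\label{residue}
C_*\,\E^*\int(\omega^{1/t}-\omega'^{1/t})\,|z|^{-2s}(1-|z|^2)^{2/t-2}d^2z.
\end{equation}
Assume this for the moment. The expected integrand belonging to $\omega_r$ is $u(\nu-2/t)|z|^{-2s}1_{|z|<r}$, and the one belonging to $\omega_*$ is $u(\nu-2/t)W_{s,2/t}(|z|^2)$. Note also that $\zeta(1/t)=2-2s$. Applying the claim to two radii, we see that $\Psi$ continues meromorphically, with
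$$(1/t-q)\Psi(q)\to\pi C_*u(\nu-2/t)/(1-s).$$
Applying it to $\omega_*$ and $\omega_r$, we see that the continuation of $(1/t-q)\E^*A_s^q$ tends to $\pi C_*u(\nu-2/t)J(s,2/t)$. By (L3) this limit is zero, since $-1<\nu-1/t<0$.

It remains to prove the claim. In the estimates, $q$ is real, less than $1/t$ and bounded away from $1$. We write $L=(1/t-q)^{-1}$.

\emph{The boundary.} Let $m_B=m(B)/|B|$. By conformal invariance of $h$ and (L4), $\E m_B^q\le CL$. Since $\sum M_B=M$ on each level, the part of $A[\omega_*]$ of level $n$ is at most
$$C\sum_B(M_B/M)^2\xi_B^2m_B\le C\max_B\,(M_B/M)\,\xi_B^2m_B.$$
For $q\ge\nu$, its $q$-th moment under $\E^*$ is therefore at most
\begin{equation}\label{collar}
CL\sum_B\E\bigl[M_B^\nu\xi_B^{2q}\bigr]\le CL\,2^{-\alpha n}.
\end{equation}
By H\"older's inequality a bound of the same form holds for smaller $q$.

\emph{The origin.} On $|z|\le1/e$ all the weights are at most $\Lambda$ and differ by at most $\Lambda|z|$, where $\Lambda$ is independent of $m$ and has all moments under $\E^*$. Put
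$$a_0=A[(\omega_*+\omega_{1/2})1_{|z|>1/e}],\qquad a_j=\Lambda A[1_{e^{-j-1}<|z|\le e^{-j}}]\quad(j\ge1).$$
By \eqref{collar}, $\E^*a_0^q\le CL$. The averages of $h$ on the circles $|z|=e^{-x}$ form a Brownian motion $\mathsf B_x$, which is independent of the lateral part of $h$. With $\mathsf Y_x=2b\mathsf B_x-2t\nu x$ we have
$$a_j\le\Lambda\,n_j\exp\max_{[j,j+1]}\mathsf Y,\qquad\E e^{q\mathsf Y_x}=e^{-\zeta(q)x}.$$
Here $n_j$ is the lateral chaos mass of the annulus in cylindrical coordinates, and $\E n_j^q\le CL$ by Kahane's inequality and (L4). Apply H\"older's inequality to the lateral masses and use the independent increments of $\mathsf Y$. Since $\zeta(q)\ge2-2s$, while $\zeta(1)$ and $\zeta(q-1)$ are positive, we obtain
$$\E^*[a_ja_k^{q-1}]\le CL\,e^{2(s-1)\min(j,k)-\alpha|j-k|}$$
for some $\alpha>0$. This includes the index $0$, because the increments of $\mathsf Y$ after time $1$ are independent of all the other factors. Summing over $k$ by subadditivity if $q\le2$, and by Minkowski's inequality otherwise, we get
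\begin{equation}\label{cross}
\E^*\Bigl[a_j\Bigl(\sum_{k\ge l}a_k\Bigr)^{q-1}\Bigr]\le CL\,e^{2(s-1)j-\alpha(l-j)_+}.
\end{equation}

\emph{The claim.} For complex $q$,
$$\bigl|A[\omega]^q-A[\omega']^q\bigr|\le|q|\sum_je^{-j}a_j\Bigl(\sum_ka_k\Bigr)^{\re q-1}.$$
As $2(s-1)<1$, \eqref{cross} gives holomorphy. To find the limit we modify the weights three times. First replace $\omega'$ by $\omega$ on $|z|<e^{-n}$. By \eqref{cross} this changes the expectation by $L\,o_n(1)$. The weights now differ only on the annuli with $j<n$. Next delete $|z|<e^{-l}$ from both. With $\theta=\min(1,q-1)$, the change is at most
$$C\sum_{j<n}\E^*\Bigl[a_j\Bigl(\sum_{k\ge l}a_k\Bigr)^\theta\Bigl(\sum_ka_k\Bigr)^{q-1-\theta}\Bigr],$$
which is $L\,o_l(1)$ for fixed $n$, by \eqref{cross} and H\"older's inequality. Both masses now have $q$-th moment $O(L)$. Finally delete a thin collar of the unit circle. By \eqref{collar} and Minkowski's inequality, the change is $L$ times a quantity that tends to zero with the width. To the remaining weights we apply (L4), conditionally on $H$ and $H'$, and dominated convergence. Undoing the modifications in reverse order gives \eqref{residue}, which converges absolutely by Lemma \ref{boxes}.
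\end{proof}

\subsection{Evaluation}

\begin{theorem}\label{main}
For $0<\kappa<4$, the renormalized volume $\V_\kappa=\V(\m_\kappa)$ exists and is given by \eqref{V}.
\end{theorem}

\begin{proof}
Put $s=2+\vep$ and $s'=2/t+\delta$, so that $S=2p_0+\vep+\delta$. By \eqref{Wexp} and Lemma \ref{boxes},
$$J(s,s')=J_1(\vep,\delta)-\frac{\sigma\,(\vep+\delta)}{S\,(\sigma-2)},$$
where $J_1$ is holomorphic at $(0,0)$. Proposition \ref{dual}, formula \eqref{J2} and the symmetry of $J$ determine $J_1$ on both axes:
$$J_1(\vep,0)=\frac{2+\vep}{2p_0+\vep},\qquad
J_1(0,\delta)=\frac{2+t\delta}{2+2t+t\delta}+C\,\frac{\Gamma(2-t+t\delta)}{(1+t\delta)\Gamma(2+t+t\delta)}.$$
Thus $J_1(0,0)=t/(1+t)$, and the last term equals $(t-1)/(1+t)$ at $\delta=0$. Let $P=\pi\cot\pi t+1/(1-t)$. By the reflection formula, at the origin
$$\pa_\vep J_1=\frac t{2(1+t)^2},\qquad
\pa_\delta J_1=\frac{t^2}{2(1+t)^2}-\frac{t(1-t)}{1+t}\Bigl(P-\frac1t-\frac1{1+t}-1\Bigr).$$

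Now take $\delta=-\vep$ and $\Delta=\Delta(s)=\Delta(s')$. Then $d\Delta/d\vep=(1-t)/2$ at $\vep=0$. Formula \eqref{block} with two points reads
$$W_{s,s'}(|w|^2)=(1-|w|^2)^{2\Delta-2}\int|F'(w)|^{2\Delta}d\PP_\kappa.$$
For $\Delta$ near $1$ we deduce that
\begin{equation}\label{sum}
\int d\PP_\kappa\;\frac1\pi\lim_{R\to\infty}\int_{|v|<R}\bigl(\lambda_\eta^{2-2\Delta}-\lambda_0^{2-2\Delta}\bigr)d^2v=G_1(\Delta)+G_2(\Delta)-\frac1{2\Delta-1},
\end{equation}
where $G_1(\Delta)=J_1(\vep,-\vep)$ and $\pi G_2(\Delta)$ is the quantity \eqref{KW}. Indeed, on $\Omega_1$ we substitute $v=F(w)$. The cutoffs $|v|=R$ and $|w|=1/R$ give the same limit, since the leading discrepancy is linear in $\beta_1$ and has angular mean zero. For the unit circle, the exterior contributes the regularized integral of $x^{-2\Delta}(1-x)^{2\Delta-2}$, which is zero, and the interior contributes $1/(2\Delta-1)$.

At $\Delta=1$, \eqref{sum} gives $G_2(1)=1/(1+t)$. This fixes the constant in \eqref{KW}, where $\vartheta=1-t-t\vep$. Hence
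$$G_1'(1)=\frac{2tP}{1+t}-\frac t{(1+t)^2}-2,\qquad G_2'(1)=-\frac{2tP}{1-t^2}.$$
Since \eqref{sum} is finite on both sides of $\Delta=1$, the function $\Theta$ is integrable and we may differentiate under the integral. We get $-2\int\Theta\,d\PP_\kappa=G_1'(1)+G_2'(1)+2$, that is,
$$\int\Theta\,d\PP_\kappa=\frac{t^2P}{1-t^2}+\frac t{2(1+t)^2}.$$
This is twice the right side of \eqref{V}. Proposition \ref{theta} completes the proof.
\end{proof}

\begin{remark}
The value of $G_2(1)$ says that under $\PP_\kappa$ the loop, which has capacity one, encloses a region of mean area $4\pi/(4+\kappa)$.
\end{remark}

\section{The Ward identities}

For $F\in\Sigma$ put $f=1/F=z+O(z^3)$. Let $\cP$ be the algebra of polynomials in the Taylor coefficients of the Schwarzian derivative $\mathcal Sf$, graded by the action of rotations. For $n\ge-1$ let $L_n$ be the derivative along $\delta f=z^{n+1}f'$. Let $\ell_{-2}$ be the derivative along $\delta f=f'/z-1/f$, and put
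$$L_{-2}=\ell_{-2}+\frac c{12}\,\mathcal Sf(0).$$
These operators generate the Kirillov-Yuriev representation of the Virasoro algebra with central charge $c$ \cite{KY}. For $c>1$ the vacuum module is irreducible, and it has the same character as $\cP$. Hence $L_{-1}$ and $L_{-2}$ generate $\cP$ from the constant $1$.

The next proposition says that $\PP_\kappa$ is a unitarizing measure in the sense of Airault and Malliavin \cite{AM}. Closely related statements for the welding of loops separating two points are proved in \cite{BJ,FS}. We derive the form we need from Proposition \ref{moments}.

\begin{proposition}\label{ward}
$\PP_\kappa$ is the only $\PSU(1,1)$-invariant probability measure $\PP$ on $\Sigma$ such that
\begin{equation}\label{wardid}
\int\bigl((L_{-2}P)\,\ov R-P\,\ov{L_2R}\bigr)\,d\PP=0\qquad\text{for all }P,R\in\cP.
\end{equation}
\end{proposition}

\begin{proof}
Invariance gives the same identity for $L_{\mp1}$. The two identities determine all the integrals of $P\ov R$ by induction on the degree. This proves uniqueness.

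For existence, let the $z_i$ be nonzero and small, and write $f_i=f(z_i)$. Direct differentiation gives
\begin{equation}\label{LE}
(L_{-2}E)\ov E-E\,\ov{L_2E}=(T_f+\mathcal D)|E|^2,
\end{equation}
where
\begin{align*}
T_f&=\sum_i\frac{\Delta_i}{f_i^2}-\frac t2\sum_{i<j}\frac{s_is_j}{f_if_j}+\frac c{12}\mathcal Sf(0),\\
\mathcal D&=\sum_i\bigl(z_i^{-1}\pa_i-\Delta_iz_i^{-2}-\bar z_i^3\bar\pa_i-3\Delta_i\bar z_i^2\bigr).
\end{align*}
In the weighted measure used to prove \eqref{block}, $T_f$ is the conditional mean, given $f$, of the stress tensor $T=Q\pa^2\varphi_1-{:}(\pa\varphi_1)^2{:}$ at $0$. This is where $c=1+6Q^2$ enters. So we may compute the mean of \eqref{LE} on the disc side of that identity.

Put $p=-p_0$, $\omega=\prod|e^{i\theta}-z_i|^{-2ts_i}$ and $dM_*=\omega\,dM$. By Girsanov's theorem, the right side of \eqref{block} is $\Pi\,\E M_*^p$ with an explicit factor $\Pi$. Gaussian integration by parts computes the means of $T$ and of the derivatives in $z_i$ as for a Coulomb gas with $p$ points $e^{i\theta_k}$ on the circle. The rule is
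$$\sum_k\mapsto p\int\frac{dM_*}{M_*},\qquad\sum_{k\ne l}\mapsto p(p-1)\iint\frac{dM_*\,dM_*}{M_*^2}.$$
The gas has charges $e_a=bs_i/2$ at $x_a=z_i$ and $1/\bar z_i$, and $e_a=b$ at $x_a=e^{i\theta_k}$, with total charge $Q$. In these terms $T=Q\sum e_ax_a^{-2}-(\sum e_a/x_a)^2$, and the logarithm of the density is
$$U=-2\sum_{a<a'}e_ae_{a'}\log(x_a-x_{a'})-2\sum_i\Delta_i\log\bar z_i+i\sum_k\theta_k+\text{const}.$$
Applying $\sum x_a^{-1}\pa_{x_a}$ to $U$ gives $(T+\mathcal D)e^U=-\sum_k\pa_{\theta_k}(\mathsf v(\theta_k)e^U)$, where $\mathsf v=-ie^{-2i\theta}$. Therefore the mean of \eqref{LE} is $-p\Pi$ times
$$\E\Bigl[M_*^{p-1}\!\int(\mathsf v\omega)'dM+\frac{p-1}2M_*^{p-2}\!\iint\bigl(\mathsf v(\theta)-\mathsf v(\theta')\bigr)\mathsf C'(\theta-\theta')\,dM_*dM_*\Bigr],$$
with $\mathsf C(\theta)=-2t\log|1-e^{i\theta}|$. If the field is regularized as $H(\varrho e^{i\theta})$, this expression is the result of Gaussian integration by parts in
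$$\E\Bigl[M_*^{p-1}\int\pa_\theta\bigl(\mathsf v\,\omega\,{:}e^{H}{:}\bigr)\frac{d\theta}{2\pi}\Bigr]=0.$$
We may let $\varrho\to1$, because the symmetrized kernel is uniformly bounded, the chaos has no atoms, and negative moments are uniformly bounded. Thus \eqref{wardid} holds with $P=R=E$.

Normalize $E$ by its value at $f=\mathrm{id}$. It is then holomorphic in the $z_i$ near $0$, its homogeneous parts lie in $\cP$, and charges add when points merge. Separating $z_i$ from $\bar z_i$, and splitting two lists of charges into a common refinement, we get \eqref{wardid} on the span of all these homogeneous parts. The span contains $1$ and is stable under $L_{-1}$. It is also stable under $L_{-2}$, because $T_fE$ is a limit of linear combinations of functions $E$ with additional charges near $0$ of sum zero, and each degree of $\cP$ is finite dimensional. So the span is $\cP$.
\end{proof}

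\section{The classical Liouville action in large genus}

We write a quasi-Fuchsian group as a pair $(X,Y)$ of points of Teichm\"uller space, with the Fuchsian groups on the diagonal. Let $d$ be the Teichm\"uller distance and put $a=2g-2$. Let $\rho=4\lambda^2$. The Bers embedding $Y\mapsto\phi\in B_X$ takes values in a Hermitian space of dimension $3a/2$, with norm $\|\phi\|^2=\int_X|\phi|^2\rho^{-1}d^2z$. Let $dX$ be the Weil-Petersson probability measure on moduli space, so that
$$I_g(c)=\iint e^{-(c-26)S_2/2}\,d\phi\,dX.$$
For $c\ge26$, \eqref{teo} and Nehari's bound give $I_g(c)\le e^{Ca}$. Let $dY$ be the Weil-Petersson measure, scaled to agree with $d\phi$ at $Y=X$.

By \cite{MP}, the probability that the systole exceeds a fixed number has a positive limit as $g\to\infty$. So we can choose $R_g\to\infty$ such that $\{\sys X\ge R_g^2\}$ has probability $e^{-o(a)}$. For $K\ge1$ put
$$\psi=\frac1K\min\Bigl(K-d(X,Y),\ \log\frac{\sys X}{R_g},\ \log\frac{\sys Y}{R_g}\Bigr)_+,\qquad
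Z(c)=\iint\psi^ae^{-cS_2/2}\,dY\,dX.$$
The function $\psi$ is symmetric, and it is $2/K$-Lipschitz in $Y$. Below, $o(\cdot)$ refers to $g\to\infty$ with $K$ fixed.

\subsection{Two estimates for $Z$}

\begin{lemma}\label{jac}
Where $\psi>0$, $d\phi=e^{-13S_2+o(a)}dY$. In particular $Z(c)\le e^{o(a)}I_g(c)$.
\end{lemma}

\begin{proof}
The differential of the Bers embedding is a constant multiple of the Bers integral operator on quadratic differentials. By \eqref{teo}, the factorization theorem of McIntyre and Teo \cite{MT} for $n=2$ says that
$$\frac{d\phi}{dY}=\frac{Z_X(2)Z_Y(2)}{|Z_\Gamma(2)|^2}\,e^{-13S_2},\qquad Z_\Gamma(2)=\prod_{\{\gamma\}}\prod_{k\ge2}(1-q_\gamma^k).$$
Here $q_\gamma$ runs over the multipliers of the primitive conjugacy classes, and $Z_X,Z_Y$ are the same products for the Fuchsian groups of $X$ and $Y$. The three systoles tend to infinity, so it suffices to show that $\sum|q_\gamma|^2=o(a)$.

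By unfolding, this sum is at most a constant times the integral of $\sum_{\gamma\ne1}e^{-2\operatorname{dist}(o,\gamma o)}$ over the unit neighborhood of the convex core, whose volume is $O_K(a)$. The limit set is a quasicircle with constant controlled by $K$, so it is uniformly porous. Hence at most $C_Ke^{\delta r}$ orbit points lie within distance $r$ of $o$, with $\delta=\delta(K)<2$. The integrand therefore tends to zero uniformly.
\end{proof}

\begin{lemma}\label{gauss}
There is a function $\vep(c)\to0$ as $c\to\infty$, independent of $K$, such that for large $c$
$$\liminf_{g\to\infty}\frac1a\log Z(c)\ge\frac32\log\frac{6\pi^2}c-\vep(c).$$
\end{lemma}

\begin{proof}
We restrict to $\sys X\ge R_g^2$ and $\sup|\phi|\rho^{-1}\le\delta=c^{-1/4}$. The Ahlfors-Weill differential $\mu$ has $|\mu|\le2\delta$, so $\psi\ge1-3\delta$ for large $g$, and $\|K_1\|\le2\delta$. Let $\mathsf S$ be the Beurling transform. The Beltrami equation for $f'(z)/(f-f(z))$ gives the Grunsky kernel in the form
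$$\pi K_1(\cdot,z)=-\mathsf S(I-\mu\mathsf S)^{-1}\bigl(\mu\,(\cdot-z)^{-2}\bigr).$$
The integral of $\|\mu\,(\cdot-z)^{-2}\|_2^2$ over $z$ in a fundamental domain is $\pi\|\phi\|^2$. So in the Hilbert-Schmidt norm modulo $\Gamma$, $K_1$ differs from its linear part in $\phi$ by $O(\delta\|\phi\|)$. By the definition of $S_2$, the function $S_2$ differs from its quadratic part by $O(\delta\|\phi\|^2)$. Since $12\pi S_2$ is a Weil-Petersson potential and $\mu$ has norm $2\|\phi\|$, we obtain
$$S_2\le(1+C\delta)\,\|\phi\|^2/3\pi.$$

The integral of $\exp(-c(1+C\delta)\|\phi\|^2/6\pi)$ is $(6\pi^2/(c+Cc\delta))^{3a/2}$. Under the corresponding Gaussian law, our restriction on $\phi$ holds on a given unit ball of $X$ with probability at least $1-C/(c\delta^2)$. The surface is covered by $O(a)$ such balls. By the Gaussian correlation inequality \cite{Ro}, the restriction holds everywhere with probability at least $(1-Cc^{-1/2})^{Ca}$. Finally $dY\ge e^{-o(a)}d\phi$ by Lemma \ref{jac}.
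\end{proof}

\subsection{The mean value of $S_2$}
Let $\E_c$ denote expectation for the probability measure $Z(c)^{-1}\psi^ae^{-cS_2/2}dY\,dX$.

\begin{lemma}\label{mean}
Let $c>25$ correspond to $\kappa\in(0,4)$. Along any sequence of genera for which $I_g(c)\le e^{Ca}$,
$$\liminf_{K\to\infty}\,\liminf_{g\to\infty}\frac{\E_cS_2}a\ge\frac23\V_\kappa.$$
\end{lemma}

\begin{proof}
For a unit tangent vector $y$ of $Y$, let $f_y$ be the normalized Riemann map based at $y$, and let $dy$ be the uniform probability measure. In the disc centered at $y$, put $\mu_0=3(1-|z|^2)^2$, and let $\mu_y$ be its Poincar\'e series. This is a uniformly bounded harmonic Beltrami differential, and $\int_Y\mu_yq=\pi q(y)$ for every holomorphic quadratic differential $q$. Fix $P,R\in\cP$, put $\Phi=P\ov R$, and consider the vector field
$$\xi=\int\Phi(f_y)\,\mu_y\,dy$$
of type $(1,0)$ in the variable $Y$. Its Teichm\"uller norm is $O(1/a)$. The divergence theorem gives
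\begin{equation}\label{ibp}
\E_c\Bigl[\operatorname{div}\xi-\frac c2\,\xi S_2\Bigr]=O(1/K)\,\E_c[\psi^{-1}].
\end{equation}
We have $\E_c\psi^{-1}\le(\E_c\psi^{-a})^{1/a}\le e^{o(1)}(I_g(c)/Z(c))^{1/a}$. By Lemma \ref{gauss} and the monotonicity of $Z$, this is bounded independently of $K$ for large $g$. The first variation formula of \cite{Teo} gives
$$\xi S_2=\frac16\int\Phi(f_y)\,\mathcal Sf_y(0)\,dy.$$

To compute the divergence, take a holomorphic frame $q_k$ of quadratic differentials that is orthonormal and parallel at $Y$, with dual harmonic differentials $\mu_k$. We identify the unit tangent bundles of nearby surfaces by the corresponding quasiconformal maps. By Ahlfors' lemma these preserve the area form to first order. Since $\mu_y=\pi\sum q_k(y)\mu_k$,
$$\operatorname{div}\xi=\int\pa_{\mu_y}\Phi(f_y)\,dy+\pi\int\Phi(f_y)\,U(y)\,dy,\qquad U=\sum_k\mathcal L_{\mu_k}q_k,$$
where $\mathcal L$ is the Lie derivative. Its holomorphic projection is the Chern connection (see \cite{Wol}), so $U$ is orthogonal to the holomorphic differentials. Moreover $\bar\pa U=\sum\mu_k\nabla q_k$ is $\rho$ times the derivative of the Bergman density $\sum|q_k|^2\rho^{-2}$. This density converges to a constant in $C^1$, since $\sys Y\to\infty$. The spectral gap of $\bar\pa$ on quadratic differentials now gives $\int|U|^2dy=o(1)$.

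In the first term we may replace $\mu_y$ by $\mu_0$, with error $o(1)$. Indeed $\mu_y-\mu_0$ is harmonic and bounded, and tends to zero locally uniformly. Also the spherical area of $f_y(\{|z|>r\})$ tends to zero as $r\to1$, uniformly when $d(X,Y)\le K$.

The effect of $\mu_0$ is explicit. Let $v=(1-(1-|z|^2)^3)/z$, so that $\bar\pa v=\mu_0$. To first order, $\vep\mu_0$ deforms the disc by $\vep v-\bar\vep z^3$, which fixes the base vector. It deforms the sphere by $\vep$ times the vector field $1/\zeta+1_{f(\D)}f_*(v-1/z)$. Hence
$$\delta f=-\vep\,(f'/z-1/f)+\bar\vep\,z^3f',\qquad\pa_{\mu_0}\Phi=-(\ell_{-2}P)\ov R+P\,\ov{L_2R}.$$

So \eqref{ibp} says that the law of $1/f_y$ satisfies \eqref{wardid} up to $o(1)+O(1/K)$. This law is $\PSU(1,1)$-invariant. By Proposition \ref{ward}, its only limit point as $g\to\infty$ and then $K\to\infty$ is $\PP_\kappa$. The measure is symmetric in $X$ and $Y$, and $\Theta$ is unchanged by reflections. So \eqref{S2theta} gives $\E_cS_2=\frac a3\E_c\int\Theta(1/f_y)\,dy$. We conclude by Lemma \ref{lsc} and Proposition \ref{theta}.
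\end{proof}

\subsection{The lower bound}

\begin{theorem}\label{qf}
The inequality \eqref{I} holds for every $c>25$.
\end{theorem}

\begin{proof}
Let $\mathcal F(c)$ be the logarithm of the right side of \eqref{I}. Since $c=13+6(t+1/t)$, Theorem \ref{main} can be written as
$$\mathcal F'(c)=-\tfrac13\V_\kappa.$$
Moreover $\mathcal F(c)-\frac32\log(6\pi^2/c)\to0$ as $c\to\infty$.

Fix $c_0>25$ and pass to a sequence of genera that realizes the lower limit of $a^{-1}\log I_g(c_0)$. We may assume that this limit is not $+\infty$. As $S_2\ge0$, Lemma \ref{mean} then applies to every $c\ge c_0$. For $c_1>c_0$,
$$\frac1a\log Z(c_0)=\frac1a\log Z(c_1)+\int_{c_0}^{c_1}\frac{\E_cS_2}{2a}\,dc.$$
Let $g\to\infty$ and then $K\to\infty$. Lemmas \ref{jac}, \ref{gauss} and \ref{mean}, together with Fatou's lemma, give
$$\liminf_{g\to\infty}\frac1a\log I_g(c_0)\ge\frac32\log\frac{6\pi^2}{c_1}-\vep(c_1)+\mathcal F(c_0)-\mathcal F(c_1).$$
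It remains to let $c_1\to\infty$.
\end{proof}

For $c=26$ we have $b^2=2/3$, and the loop is SLE$_{8/3}$.

\begin{corollary}
The Weil-Petersson mean of the Euclidean volume of the Bers slice in genus $g$ is at least
$$\Bigl(\frac{81\pi^4}{50}-o(1)\Bigr)^{g-1}.$$
\end{corollary}

\begin{remark}
Lemma \ref{mean} is only an inequality because $\Theta$ is only lower semicontinuous. Part of the renormalized volume could be carried by features of the limit set that are invisible from a typical boundary point. A proof of equality in \eqref{I} would have to exclude this, and also to remove the cutoff $\psi$.
\end{remark}

\end{document}
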